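# The sharp Lusin theorem for differentials on arbitrary metric measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. C. David proved that on a doubling space with a Poincaré inequality, every measurable one-form $\omega$ is the differential of a Lipschitz function $u$ outside a set of relative measure $\varepsilon$. The $L^p$ cost is a factor $C\varepsilon^{1/p-1/\eta}$, where $C$ and $\eta$ depend on the space. We prove this with $C=2$ and $\eta=1$ on every complete separable metric measure space, and we determine the optimal constants for all $p$ and $\varepsilon$ when the measure has no atoms. We also give an exact formula for the largest measure on which a uniformly small function with a given Lipschitz bound can have differential $\omega$. For maps between Euclidean spaces, the corresponding formula is given by a determinant.

## 1. Introduction

### 1.1. Previous results

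Let $\Omega\subset\mathbb R^N$ be open with finite measure, and let $f$ be a Borel vector field. Alberti [Al] found $u\in C^1_0(\Omega)$ with $Du=f$ outside a set of measure $\varepsilon|\Omega|$ and
$$\|Du\|_p\le C(N)\,\varepsilon^{1/p-1}\|f\|_p\qquad(1\le p\le\infty).$$
Marchese and Schioppa [MS] extended this to Radon measures $\mu$. De Masi and Marchese [DM] refined the right side, for $\mu(\Omega)=1$, to
$$C(N)\,\varepsilon^{1/p-1}\|f_V\|_p+(1+\varepsilon)\|f-f_V\|_p. \tag{1}$$
Here $f_V$ is the orthogonal projection of $f$ onto the decomposability bundle $V(\mu,\cdot)$ of [AM].

For metric spaces, the best result we know is David's [Da, Theorem 1.3]. It concerns PI spaces, that is, complete doubling spaces with a Poincaré inequality. Let $(U_j,\phi_j)$ be Cheeger charts [Ch]. David prescribes $d^ju=f_j$ outside a set of measure $\varepsilon\mu(\Omega)$, with $u\in C_0(\Omega)$ Lipschitz and
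$$\|\operatorname{Lip}u\|_p\le C\varepsilon^{1/p-1/\eta}\Big\|\sum_j1_{U_j}\operatorname{LIP}(\phi_j)|f_j|\Big\|_p. \tag{2}$$
Both $C$ and $\eta$ depend on the space; $\eta$ is the small-boundary exponent of Christ's cubes.

Moonens and Pfeffer [MP] obtained $Du=f$ almost everywhere with $u$ continuous, and David extended this to PI spaces. In $\mathbb R^N$, Hajłasz and Mirra [HM] obtained any modulus of continuity weaker than Lipschitz, and Alberti [Al] obtained a $BV$ solution for integrable $f$.

### 1.2. Setting

Throughout, $(X,d)$ is a complete separable metric space and $\mu$ is a $\sigma$-finite Borel measure. We write $\operatorname{LIP}(g)$ for the Lipschitz constant of $g$, and
$$\operatorname{Lip}g(x)=\limsup_{y\to x}\frac{|g(y)-g(x)|}{d(x,y)},\qquad \overline{\operatorname{Lip}}\,g(x)=\lim_{r\to0}\operatorname{LIP}(g|_{B(x,r)}).$$
Both vanish at isolated points. For open $U$, let $\operatorname{LIP}_0(U)$ be the space of Lipschitz functions on $X$ whose closed support is a bounded subset of $U$. In a PI space such supports are compact.

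Let $T_x^*X$ be the space of Lipschitz functions modulo those $h$ with $\operatorname{Lip}h(x)=0$. The class of $g$ is denoted $dg(x)$, and we use the quotient norm
$$|dg(x)|=\inf\{\operatorname{LIP}(h):dh(x)=dg(x)\}.$$
By McShane's extension theorem, $\operatorname{Lip}g\le|dg|\le\overline{\operatorname{Lip}}\,g$. For any function $u$, the equation $du(x)=dg(x)$ means $\operatorname{Lip}(u-g)(x)=0$.

A *simple form* is a finite sum $\sum1_{E_i}dg_i$ with $E_i$ measurable and $g_i$ Lipschitz. A *form* is a section $\omega(x)\in T_x^*X$ that is an a.e. limit of simple forms. There are two main examples.

* Take countably many disjoint measurable sets $U_j$, Lipschitz maps $\phi_j:X\to\mathbb R^{k_j}$, and measurable maps $f_j:U_j\to\mathbb R^{k_j}$. Then $\omega=\sum1_{U_j}\langle f_j,d\phi_j\rangle$ is a form, and $|\omega|\le\operatorname{LIP}(\phi_j)|f_j|$ on $U_j$. For Cheeger charts, $du=\omega$ is exactly David's equation $d^ju=f_j$.
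* If $X$ is a separable Banach space, every strongly measurable $f:X\to X^*$ is a form, with its usual norm. The equation $du(x)=f(x)$ says that $f(x)$ is the Fréchet derivative of $u$ at $x$.

By *the Euclidean case* we mean that $X=\mathbb R^N$ and the form is a vector field.

Call a sequence $(w_n)$ *vanishing* if $\sup_n\operatorname{LIP}(w_n)<\infty$ and $\sup_X|w_n|\to0$. Define the *relaxed norm*
$$|\omega|_*=\operatorname*{ess\,inf}_{(w_n)\text{ vanishing}}\ \limsup_{n\to\infty}|\omega-dw_n|,$$
where the infimum is taken in the lattice of measurable functions modulo null sets. Clearly $|\omega|_*\le|\omega|$. Known results identify it in the classical settings.

**Proposition 1.** *Suppose $\mu$ is finite on bounded sets.*

*(a) If $X$ has a measurable differentiable structure, for example if $X$ is a PI space, then $|\omega|_*=|\omega|$ a.e. for every form, and $|dg|=\operatorname{Lip}g$ a.e. for every Lipschitz $g$.*

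*(b) In the Euclidean case, $|f|_*=|f_V|$ a.e.*

### 1.3. New results

In Theorems A and B, $\Omega$ is open with $0<\mu(\Omega)<\infty$, and $\omega$ is any form. We write $\|\omega\|_p$ and $\|\omega\|_{*,p}$ for the $L^p(\Omega,\mu)$ norms of $|\omega|$ and $|\omega|_*$.

For $0<\varepsilon<1$, let $\kappa=1-\varepsilon$ if $\mu$ has no atoms, and $\kappa=1$ otherwise. Set
$$R_p=\Big(\kappa\|\omega\|_p^p+\frac{(1-\varepsilon)^p}{\varepsilon^{p-1}}\|\omega\|_{*,p}^p\Big)^{1/p},\qquad R_\infty=\max\Big\{\|\omega\|_\infty,\frac{1-\varepsilon}{\varepsilon}\|\omega\|_{*,\infty}\Big\}.$$
These quantities may be infinite.

**Theorem A.** *For $0<\varepsilon<1$ and $\delta>0$, there are a vanishing sequence $u_n\in\operatorname{LIP}_0(\Omega)$ and compact sets $K_n\subset\Omega$ such that*
$$\mu(\Omega\setminus K_n)\le\varepsilon\mu(\Omega),\qquad du_n=\omega\ \text{ on }K_n,$$
$$\operatorname{LIP}(u_n)\le(1+\delta)R_\infty,\qquad\|\overline{\operatorname{Lip}}\,u_n\|_p\le(1+\delta)R_p\quad\text{for all }1\le p<\infty.$$
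*The supports lie in a fixed set at positive distance from $X\setminus\Omega$. In the Euclidean case one can take $u_n\in C_c^1(\Omega)$.*

We have $R_p\le(2-\varepsilon)\varepsilon^{1/p-1}\|\omega\|_p$ and $R_\infty\le\max\{\varepsilon,1-\varepsilon\}\varepsilon^{-1}\|\omega\|_\infty$. Taking $\delta$ small therefore gives
$$\|\operatorname{Lip}u_n\|_p\le2\,\varepsilon^{1/p-1}\|\omega\|_p,\qquad\operatorname{LIP}(u_n)\le\varepsilon^{-1}\|\omega\|_\infty.$$
Thus **(2) holds with $C=2$ and $\eta=1$, with no doubling, Poincaré or differentiability assumption.** Likewise, by Proposition 1(b) and Minkowski's inequality, (1) holds with $2$ in place of $C(N)$.

**Theorem B.** *For every $L>0$,*
$$\lim_{\rho\to0}\ \sup_{\substack{u\in\operatorname{LIP}_0(\Omega)\\ \operatorname{LIP}(u)<L,\ \sup|u|<\rho}}\mu(\Omega\cap\{du=\omega\})=\int_{\Omega\cap\{|\omega|<L\}}\frac{L}{L+|\omega|_*}\,d\mu.$$

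The bounds in Theorem A cannot be improved.

**Proposition 2.**

*(a) Suppose $\mu$ has no atoms and $|\omega|$, $|\omega|_*$ are constant on $\Omega$. Every vanishing sequence with $\mu(\Omega\cap\{du_n\ne\omega\})\le\varepsilon\mu(\Omega)$ satisfies $\liminf\|du_n\|_p\ge R_p$ for all $p\in[1,\infty]$.*

*(b) For Lebesgue measure on $\mathbb R^N$ and $\omega=e_1$, every $u\in\operatorname{LIP}_0(\Omega)$ with $|\Omega\cap\{Du\neq e_1\}|\le\varepsilon|\Omega|$ satisfies $\|Du\|_p\ge R_p$. Taking $p=1$ and $\varepsilon\to0$ shows that $C=2$ is optimal.*

*(c) On every PI space with more than one point, David's theorem fails if $\eta>1$.*

Forms as in (a), with both norms equal to $1$, exist whenever there is a differentiable structure with charts of positive dimension: normalize the differential of a coordinate.

**Theorem C.** *Let $\Omega$ be any open set, $\omega$ a form, and $\delta>0$. Let $m:(0,\infty)\to(0,\infty)$ be nondecreasing, with $m(t)/t\to\infty$ as $t\to0$. There is a continuous $u:X\to[-\delta,\delta]$ such that*

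* *$du=\omega$ a.e. in $\Omega$;*
* *$u=\operatorname{Lip}u=0$ everywhere on $X\setminus\Omega$;*
* *$|u(x)-u(y)|\le m(d(x,y))$ for $x\ne y$.*

*If $\mu(\Omega)<\infty$ and $|\omega|\in L^1(\Omega)$, then $u$ can also be taken in $BV(X)$, with total variation at most $\int_\Omega(|\omega|+|\omega|_*)\,d\mu+\delta$.*

Here the total variation is the $L^1$ relaxation of $\int\operatorname{Lip}v\,d\mu$ from locally Lipschitz functions $v$; see [Mi].

Finally, for an $M\times N$ matrix $A$, let $\|A\|$ be its operator norm and $\alpha_1,\dots,\alpha_k$ its singular values, where $k=\min\{M,N\}$. Put
$$\Theta_L(A)=\prod_{j=1}^k\frac L{L+\alpha_j}=\det\big(I+L^{-1}\sqrt{A^TA}\big)^{-1}.$$

**Theorem D.** *Let $\Omega\subset\mathbb R^N$ be open with finite Lebesgue measure, and let $F:\Omega\to\mathbb R^{M\times N}$ be measurable. For every $L>0$,*
$$\lim_{\rho\to0}\ \sup_{\substack{u\in C_c^1(\Omega;\mathbb R^M)\\ \operatorname{LIP}(u)<L,\ \sup|u|<\rho}}|\{x\in\Omega:Du=F\}|=\int_{\{\|F\|<L\}}\Theta_L(F)\,dx.$$
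*Consider the constants $C$ such that, for all such $\Omega$ and all $F$ with $\|F\|\le1$, some $u\in C_c^1(\Omega;\mathbb R^M)$ with $\operatorname{LIP}(u)\le C$ solves $Du=F$ outside measure $\varepsilon|\Omega|$. Their infimum is*
$$\max\Big\{1,\ \frac1{(1-\varepsilon)^{-1/k}-1}\Big\}.$$

This is asymptotic to $k/\varepsilon$. So dependence on dimension, which disappears for scalar functions, is unavoidable for maps.

### 1.4. Method

We use no cubes. Instead we compose a Lipschitz function with a fast sawtooth. The result is uniformly small, so cutoffs cost almost nothing.

This is the laminate construction from the calculus of variations. Periodic post-composition appears on metric spaces in [Ba, §4]. Oleinik [Ol] recently used it, with averaging over the phase, for a causal version of Alberti's theorem in Euclidean domains. The correction series in Lemma 7 follows [Al], and the exhaustion in Theorem C follows [MP].

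The exact constants also require realizing the relaxed norm without increasing the global Lipschitz constant. Lemma 6 does this. It plays the role of Müller's sharp truncation theorem [Mü], but needs no geometry.

## 2. The two norms

We use inner regularity repeatedly in the following way. If countably many measurable sets cover almost all of a set $E$ of finite measure, then finitely many disjoint compact subsets of $E$, each inside one of those sets, cover $E$ up to arbitrarily small measure.

**Lemma 3.** *For each Lipschitz $g$ there is a countable family $\mathcal H$ of Lipschitz functions with the following property. Whenever $|dg(x)|<b$, some $h\in\mathcal H$ satisfies $\operatorname{LIP}(h)<b$, $h(x)=g(x)$ and $dh(x)=dg(x)$.*

*Proof.* Let $\mathcal H$ consist of the $q$-Lipschitz functions
$$h(y)=\inf_{z\in W}\big(g(z)+q\,d(y,z)\big),$$
where $q>0$ is rational and $W$ runs through a countable base of nonempty bounded open sets.

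Choose $|dg(x)|<q<b$. Write $g=g'+e$, where $\operatorname{LIP}(g')=q-2c$ with $c>0$, and $e(x)=\operatorname{Lip}e(x)=0$. Choose $W\ni x$ on which $|e(z)|\le c\,d(x,z)$. For $y\in W$,
$$0\le g(y)-h(y)\le\sup_{z\in W}\big(|e(y)|+|e(z)|-2c\,d(y,z)\big).$$
If $d(x,z)\ge2d(x,y)$, then $|e(z)|\le2c\,d(y,z)$. Hence the supremum is at most
$$2\sup\{|e(z)|:d(x,z)\le2d(x,y)\}.$$
This vanishes at $y=x$ and is $o(d(x,y))$. ∎

The function $\operatorname{Lip}(g-h)$ is Borel, so Lemma 3 shows that $|dg|$ is Borel. Hence $|\omega|$ is measurable for every form.

Since $\mu$ is $\sigma$-finite, the essential infimum defining $|\omega|_*$ is a pointwise infimum over countably many vanishing sequences. The relaxed norm is subadditive and homogeneous for constant scalars. It is also local: forms that agree on a set have the same relaxed norm a.e. there. It follows that
$$\big||\omega|_*-|\omega'|_*\big|\le|\omega-\omega'|,\qquad|h\omega|_*=|h|\,|\omega|_*\quad\text{a.e.} \tag{3}$$
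The second identity holds for simple $h$ by locality, and then for measurable $h$ by the first.

*Proof of Proposition 1.* (a) We use the following theorem from [BES], which goes back to [Sc, CKS]. Suppose $X$ has a differentiable structure, $g$ is Lipschitz, and $G\ge0$ is bounded and Borel. If
$$|(g\circ\gamma)'|\le G(\gamma)\,|\gamma'|\quad\text{a.e.}$$
for every bi-Lipschitz map $\gamma$ from a compact subset of $\mathbb R$ into $X$, then $\operatorname{Lip}g\le G$ a.e. Here $|\gamma'|$ is the metric speed.

If $(w_n)$ is vanishing, then $(w_n\circ\gamma)'\to0$ weakly*. So $G=\limsup|dg-dw_n|$ satisfies the hypothesis. This gives $\operatorname{Lip}g\le|dg|_*$ a.e.

For rational $b>0$, the set $\{\operatorname{Lip}g<b\}$ is covered by countably many closed sets $E$ on which $g$ is $b$-Lipschitz. Let $h$ be a $b$-Lipschitz extension of $g|_E$. The theorem, applied to $g-h$ and $G=\operatorname{LIP}(g-h)1_{X\setminus E}$, gives $dg=dh$ a.e. on $E$. Thus $|dg|\le\operatorname{Lip}g$ a.e. The assertion for general forms follows from locality and (3).

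(b) We use two known facts.

* [AM, Lemmas 4.12 and 7.5]. Let $|e|=1$ and $0<\alpha<\pi/2$. Suppose that on a bounded Borel set $E$, the space $V(\mu,x)$ meets the cone $\{v:\langle v,e\rangle\ge|v|\cos\alpha\}$ only at $0$. Then there are compact subsets of $E$ of nearly full measure on each of which some vanishing sequence of smooth functions satisfies $|e-Dw_n|\le\cot\alpha$.
* [ABM, Theorem 1.1]. Let $v$ be a bounded Borel field with $v(x)\in V(\mu,x)$ a.e. For every vanishing sequence, the derivatives $\partial_vw_n$ exist a.e. and tend to $0$ weakly* in $L^\infty(\mu)$.

The first gives $|e|_*\le\cot\alpha$ a.e. on $E$. Let $e$ run through a countable dense subset of the sphere and let $\alpha\to\pi/2$. By (3), every field orthogonal to $V$ has relaxed norm zero. Hence $|f|_*\le|f_V|$.

Apply the second with $v=f_V/|f_V|$, and $v=0$ where $f_V=0$. Since $\big||f_V|-\partial_vw_n\big|\le|f-dw_n|$, we obtain $|f_V|\le\limsup|f-dw_n|$ a.e. ∎

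Proposition 1 is not used in the proofs of Theorems A–D.

## 3. Cutoffs, averaging and correction

We record three elementary facts.

**(F)** If $\overline{\operatorname{Lip}}\,g<L$ on a compact set $K$, then for small $r$ the function $g$ is $L$-Lipschitz on every ball $B(x,3r)$ with $x\in K$. This follows from the Lebesgue number lemma.

**(G)** Suppose finitely many $L$-Lipschitz functions have supports at mutual distance at least $r$ and are bounded in absolute value by $Lr/2$. Then their sum is $L$-Lipschitz.

**(P)** Let $\mu(E)<\infty$, let $\psi$ be measurable, and let $0<\theta<1$. There is $t\in[0,1]$ such that
$$\mu\{x\in E:\psi(x)+t\in(0,\theta)+\mathbb Z\}\ge\theta\mu(E)$$
and $\psi+t\notin\{0,\theta\}+\mathbb Z$ a.e. on $E$. Indeed, by Fubini's theorem the first property holds for a set of $t$ of positive measure, and the second for a.e. $t$.

For compact $K$, put $\chi_{K,r}=\min\{1,(2-\operatorname{dist}(\cdot,K)/r)_+\}$.

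**Lemma 4.** *Suppose $v$ is $L$-Lipschitz on $X$. Suppose also that on each ball $B(x,3r)$ with $x\in K$, the function $v+w$ is $L$-Lipschitz and $|w|\le\rho$. Then*
$$\operatorname{LIP}(v+\chi_{K,r}w)\le L+2\rho/r.$$

*Proof.* Write $\chi=\chi_{K,r}$ and $\Delta h=h(y)-h(z)$. The estimate is immediate if $d(y,z)\ge r$, or if $\chi(y)=\chi(z)=0$. Otherwise $y$ and $z$ lie in one of the balls, and we use
$$\Delta(v+\chi w)=(1-\chi(y))\Delta v+\chi(y)\Delta(v+w)+w(z)\Delta\chi.\qquad∎$$

**Lemma 5.** *Let $g$ be Lipschitz, with $|dg|<b$ on a set $E$ of finite measure, and let $\tau>0$. There are a compact $K\subset E$ and a function $\tilde g$ with*
$$\mu(E\setminus K)<\tau,\quad\sup|\tilde g-g|<\tau,\quad\operatorname{LIP}(\tilde g)\le\max\{\operatorname{LIP}(g),b\}+1,$$
*and $\overline{\operatorname{Lip}}\,\tilde g<b$ on $K$.*

*Proof.* By Lemma 3 and Egorov's theorem, we can take $K$ to be a finite disjoint union of compact sets $K_i$, with functions $h_i$ such that $\operatorname{LIP}(h_i)<b$ and
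$$\sup_{x\in K_i}\ \sup_{B(x,3r)}|h_i-g|=o(r).$$
For small $r$, put $\tilde g=g+\sum_i\chi_{K_i,r}(h_i-g)$. Then $\tilde g=h_i$ near $K_i$. Applying Lemma 4 once for each $i$ gives the Lipschitz bound. ∎

**Lemma 6 (averaging).** *Let $K$ be a compact subset of an open set $U$, and let $L,\tau>0$. Let $(w_n)$ be vanishing, with $\overline{\operatorname{Lip}}\,w_n<L$ on $K$ for all $n$. Then there is $v\in\operatorname{LIP}_0(U)$, with $\sup|v|<\tau$ and $\operatorname{LIP}(v)<L+\tau$, that agrees near $K$ with a finite convex combination of the $w_n$.*

*Proof.* Let $\Lambda=\sup_n\operatorname{LIP}(w_n)$. We may assume $\sup|w_n|<\tau$ for all $n$. Starting with $v_0=0$, we construct $v_k\in\operatorname{LIP}_0(U)$ such that
$$\operatorname{LIP}(v_k)\le kL+\Lambda,\qquad v_k=w_{n_1}+\dots+w_{n_k}\ \text{ near }K.$$

Given $v_k$, use (F) to choose $r$ so that the balls $B(x,3r)$, $x\in K$, lie in $U$ and $v_k$ is $kL$-Lipschitz on each of them. On these balls every $v_k+w_n$ is $(kL+\Lambda)$-Lipschitz. By Lemma 4,
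$$\operatorname{LIP}(v_k+\chi_{K,r}w_n)\le kL+\Lambda+2\sup|w_n|/r.$$
For large $n$ the last term is at most $L$, and we set $v_{k+1}=v_k+\chi_{K,r}w_n$.

Finally take $v=v_k/k$ with $k>\Lambda/\tau$. ∎

**Lemma 7 (correction).** *For $\tau,T>0$ there is $\beta>0$ with the following property. Let $U$ be open, let $E\subset U$ satisfy $\mu(E)\le T$, and let $\xi$ be a form with $|\xi|<\beta$ on $E$. Then some $c\in\operatorname{LIP}_0(U)$ satisfies*
$$\sup|c|+\operatorname{LIP}(c)<\tau,\qquad\mu(E\cap\{dc\ne\xi\})<\tau.$$
*In the Euclidean case one can take $c\in C_c^1(U)$.*

*Proof.* For $k\ge1$, choose $\theta_k\in(0,1)$ with $(1-\theta_k)T<2^{-k-2}\tau$. Choose a smooth $1$-periodic $\sigma_k$ with $\sigma_k'=1$ on $(0,\theta_k)$. Choose $b_k\downarrow0$ with $b_k\operatorname{LIP}(\sigma_k)<2^{-k-1}\tau$, and set $\beta=b_1/2$.

By Egorov's theorem there are a compact $C\subset E$ with $\mu(E\setminus C)<\tau/2$, and simple forms $\omega_k$ with $\omega_0=0$, such that $|\xi-\omega_k|<b_{k+1}/2$ on $C$. Thus $\xi_k=\omega_k-\omega_{k-1}$ is simple, $|\xi_k|<b_k$ on $C$, and $\xi=\sum\xi_k$ on $C$.

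Fix $k$. By Lemma 3, finitely many disjoint compact sets $C_i\subset C$ cover $C$ up to measure $2^{-k-2}\tau$, with $\xi_k=dg_i$ on $C_i$ and $\operatorname{LIP}(g_i)<b_k$. Choose Lipschitz cutoffs $0\le\chi_i\le1$, equal to $1$ near $C_i$. Take their supports at positive mutual distance and inside a closed bounded subset of $U$ that does not depend on $k$. Set
$$c_k=\frac1n\sum_i\chi_i\,\sigma_k(ng_i+t_i),$$
where $t_i$ is given by (P) for $ng_i$ on $C_i$.

Then $dc_k=\xi_k$ on $C$ outside a set of measure at most $2^{-k-1}\tau$. For large $n$, the product rule and (G) give $\sup|c_k|+\operatorname{LIP}(c_k)<2^{-k}\tau$.

Put $c=\sum c_k$. Since $|dh(x)|\le\operatorname{LIP}(h)$, we have $dc=\sum dc_k$ at every point, and the conclusions follow.

In the Euclidean case, take $\omega_k$ to be finitely valued vector fields, $g_i$ linear, and $\chi_i$ smooth. The series then converges in $C^1$. ∎

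## 4. The main construction

**Proposition 8.** *Let $U$ be open and let $E\subset U$ have finite measure. Let $a,s>0$, and suppose $|\omega|<a$ and $|\omega|_*<s$ a.e. on $E$. Let $0<\theta<1$ and put*
$$\lambda=\frac\theta{1-\theta},\qquad L_0=\max\{a,\lambda s\}.$$
*For every $\tau>0$ there are $u\in\operatorname{LIP}_0(U)$ and disjoint compact sets $K,K'\subset E$ such that:*

1. *$\sup|u|<\tau$ and $\operatorname{LIP}(u)<L_0+\tau$;*
2. *$\mu(K)>\theta\mu(E)-\tau$ and $\mu(E\setminus(K\cup K'))<\tau$;*
3. *$du=\omega$ and $\overline{\operatorname{Lip}}\,u<a+\tau$ on $K$;*
4. *$\overline{\operatorname{Lip}}\,u<\lambda s+\tau$ on $K'$.*

*In the Euclidean case one can take $u\in C_c^1(U)$. If $\mu$ has no atoms, one can also require $\mu(K)\le\theta\mu(E)$.*

*Proof.* Since $\tau$ is arbitrary, in each step it suffices to obtain the conclusions with a fixed multiple of $\tau$.

**Step 1: an exact form.** Suppose that $\omega=dg$ on $E$, with $\operatorname{LIP}(g)<a$. Suppose also that a single vanishing sequence satisfies $|d(g-w_n)|<s$ on $E$ for all $n$.

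Apply Lemma 5 to $g-w_n$ with tolerance $2^{-n}\tau$, obtaining $h_n$, and replace $w_n$ by $g-h_n$. The new sequence is still vanishing. On a compact $C\subset E$ with $\mu(E\setminus C)<\tau$, we now have $\overline{\operatorname{Lip}}(g-w_n)<s$ for all $n$. Consequently,
$$\overline{\operatorname{Lip}}(\theta w_n)<\theta(a+s)=\theta a+(1-\theta)\lambda s\le L_0\quad\text{on }C.$$

Lemma 6 gives $v\in\operatorname{LIP}_0(U)$ with $\sup|v|<\tau$ and $\operatorname{LIP}(v)<L_0+\tau$, such that $v=\theta w$ near $C$ for a convex combination $w$ of the $w_n$. By convexity, $\overline{\operatorname{Lip}}(g-w)<s$ on $C$.

Put $\psi=g-v$. Since $(1+\lambda)\theta=\lambda$,
$$v+\psi=g,\qquad v-\lambda\psi=-\lambda(g-w)\qquad\text{near }C. \tag{4}$$
By (F), choose $r$ so that the balls $B(x,3r)$, $x\in C$, lie in $U$, and both $v+\psi$ and $v-\lambda\psi$ are $L_0$-Lipschitz on each of them.

Let $\sigma$ be a continuous $1$-periodic function with slope $1$ on $(0,\theta)$ and slope $-\lambda$ on $(\theta,1)$. For large $n$, choose $t$ by (P) for $n\psi$ on $C$, and set
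$$\zeta=\frac1n\sigma(n\psi+t),\qquad u=v+\chi_{C,r}\zeta.$$
For any two points, $\Delta\zeta=q\,\Delta\psi$ for some $q\in[-\lambda,1]$. So $\Delta(v+\zeta)$ is a convex combination of $\Delta(v+\psi)$ and $\Delta(v-\lambda\psi)$. Hence $v+\zeta$ is $L_0$-Lipschitz on each of the balls. As $\sup|\zeta|=O(1/n)$, Lemma 4 gives conclusion 1 for large $n$.

Let $x\in C$. By (4):

* if $n\psi(x)+t\in(0,\theta)+\mathbb Z$, then $u-g$ is constant near $x$;
* if $n\psi(x)+t\in(\theta,1)+\mathbb Z$, then $u+\lambda(g-w)$ is constant near $x$.

These two sets cover almost all of $C$, and the first has measure at least $\theta\mu(C)$. Compact subsets $K,K'$ of nearly full measure in them satisfy conclusions 2–4.

**Step 2: a general form.** Take $\beta$ from Lemma 7 with $T=\mu(E)+1$. Let $\omega_k\to\omega$ a.e., with $\omega_k$ simple. By (3), for a.e. $x\in E$ some $k$ satisfies
$$|\omega-\omega_k|<\beta,\qquad|\omega_k|<a,\qquad|\omega_k|_*<s\qquad\text{at }x.$$
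Now use Lemma 3 and the countable attainment of the relaxed norm, discarding initial terms of vanishing sequences as needed. Almost all of $E$ is then covered by countably many measurable sets, on each of which $|\omega-dg|<\beta$ for some $g$ satisfying the hypotheses of Step 1.

Choose finitely many disjoint compact sets $E_i$ of this kind, covering $E$ up to measure $\tau$. Choose neighborhoods of them in $U$ at positive mutual distance. Apply Step 1 in each neighborhood with a sufficiently small tolerance, and add the resulting functions using (G).

The sum $u$ has all the required properties, except that on $K$ we know only $|\omega-du|<\beta$. Add the function given by Lemma 7 for $\omega-du$ on $K$, and shrink $K$ accordingly.

**Step 3: smoothness.** In the Euclidean case, let $u_r$ be the mollification of the function from Step 2. For small $r$ it has compact support in $U$, and it satisfies conclusion 1.

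Since $u$ is differentiable at each point of $K$, we have $Du_r\to\omega$ on $K$. Also $\limsup_{r\to0}|Du_r|\le\overline{\operatorname{Lip}}\,u$ everywhere. So for small $r$, after removing measure less than $\tau$ from $K\cup K'$, we have $|Du_r-\omega|<\beta$ on $K$, and $u_r$ satisfies the inequalities in conclusions 3 and 4. Apply the Euclidean case of Lemma 7 to $\omega-Du_r$.

**Step 4: no atoms.** Choose disjoint compact sets $E_1,\dots,E_J\subset E$, each of measure less than $\tau$, covering $E$ up to measure $\tau$. Apply the preceding steps in separated neighborhoods with a sufficiently small tolerance. This gives $u_i,K_i,K_i'$ with $\sum_i\mu(K_i)>\theta\mu(E)-2\tau$.

Let $j\ge0$ be least such that $\sum_{i\le j}\mu(K_i)>\theta\mu(E)-2\tau$. This partial sum is at most $\theta\mu(E)$. Take
$$u=\sum_{i\le j}u_i,\qquad K=\bigcup_{i\le j}K_i,\qquad K'=\bigcup_{i\le j}K_i'\cup\bigcup_{i>j}E_i.\qquad∎$$

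## 5. Proof of Theorem A

Put $\lambda_0=(1-\varepsilon)/\varepsilon$, so that $R_p^p=\kappa\|\omega\|_p^p+\varepsilon\lambda_0^p\|\omega\|_{*,p}^p$. Fix $0<\gamma<\varepsilon/2$ and set $\theta=1-\varepsilon+\gamma$. In this proof $C$ denotes constants depending only on $\varepsilon$. In particular, $\theta/(1-\theta)\le\lambda_0+C\gamma$.

Choose disjoint compact sets $E_0,\dots,E_J\subset\Omega$ that cover $\Omega$ up to measure $\gamma\mu(\Omega)/2$, as follows. On $E_0$ we have $\omega=0$. For $i\ge1$ we have $\mu(E_i)>0$, and there are $a_i>0$ and $s_i\ge0$ with
$$a_i\le|\omega|<(1+\gamma)a_i,\qquad s_i\le|\omega|_*<s_i+\gamma a_i\qquad\text{on }E_i.$$
Note that $s_i\le2a_i$. Choose open neighborhoods $U_i$ of $E_i$ at positive distance from each other and from $X\setminus\Omega$, with $\mu(U_i\setminus E_i)<\gamma\mu(E_i)$ for $i\ge1$.

Let $\tau$ be smaller than $\gamma a_i$ and $\gamma\mu(E_i)/2$ for all $i\ge1$. For each $i\ge1$, apply Proposition 8 to $E_i\subset U_i$, with $a=(1+\gamma)a_i$ and $s=s_i+\gamma a_i$. Call the output $v_i,P_i,P_i'$. Put
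$$u=\sum_{i\ge1}v_i,\qquad K=E_0\cup\bigcup_{i\ge1}P_i.$$
Then $du=\omega$ on $K$, and
$$\mu(K)\ge(1-\varepsilon+\gamma/2)(1-\gamma/2)\mu(\Omega)\ge(1-\varepsilon)\mu(\Omega).$$

We have $\sup|u|<\tau$. For small $\tau$, (G) gives
$$\operatorname{LIP}(u)\le\max_{i\ge1}\big(\max\{a_i,\lambda_0s_i\}+C\gamma a_i\big)\le(1+C\gamma)R_\infty.$$
The middle expression is finite and independent of $\tau$. Thus letting $\tau\to0$ produces a vanishing sequence.

It remains to estimate the $L^p$ norms. Put $Z_i=U_i\setminus(P_i\cup P_i')$. Then
$$\mu(P_i)\le(\kappa+\gamma)\mu(E_i),\qquad\mu(P_i')\le\varepsilon\mu(E_i),\qquad\mu(Z_i)\le2\gamma\mu(E_i).$$
Define $G$ to be $a_i$ on $P_i$, $\lambda_0s_i$ on $P_i'$, $\max\{a_i,\lambda_0s_i\}$ on $Z_i$, and zero elsewhere. Proposition 8 gives
$$\overline{\operatorname{Lip}}\,u\le G+C\gamma\sum_{i\ge1}a_i1_{U_i}.$$
For every $1\le p<\infty$,
$$\int G^p\,d\mu\le\sum_{i\ge1}\big[(\kappa+3\gamma)a_i^p+(\varepsilon+2\gamma)(\lambda_0s_i)^p\big]\mu(E_i)\le(1+C\gamma)R_p^p,$$
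and
$$\Big\|\sum_{i\ge1}a_i1_{U_i}\Big\|_p\le2\|\omega\|_p\le\frac{2R_p}{1-\varepsilon}.$$
Hence $\|\overline{\operatorname{Lip}}\,u\|_p\le(1+C\gamma)R_p$, with $C$ independent of $p$. Choose $\gamma$ so that $C\gamma\le\delta$. ∎

## 6. The exact formula and optimality

**Lemma 9.** *Let $\mu(\Omega)<\infty$, let $(u_n)$ be vanishing, and let $E_n=\Omega\cap\{du_n=\omega\}$. After passing to a subsequence, there are weak limits in $L^2(\Omega)$,*
$$1_{E_n}\rightharpoonup\vartheta,\qquad1_{\Omega\setminus E_n}|du_n|\rightharpoonup G,$$
*and they satisfy $\vartheta|\omega|_*\le G$ a.e. in $\Omega$.*

*Proof.* Both sequences are bounded, so the limits exist along a subsequence. Apply Mazur's lemma to the pair. There are finite convex combinations, with coefficients $c_{kn}$ supported on $n\ge k$, such that
$$\vartheta_k=\sum_nc_{kn}1_{E_n}\to\vartheta,\qquad G_k=\sum_nc_{kn}1_{\Omega\setminus E_n}|du_n|\to G\qquad\text{a.e.}$$
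The sequence $w_k=\sum_nc_{kn}u_n$ is vanishing, and $|\vartheta_k\omega-dw_k|\le G_k$ on $\Omega$. Hence $\limsup|\vartheta\omega-dw_k|\le G$ a.e. Now use (3). ∎

*Proof of Theorem B.* For the upper bound, choose a vanishing sequence with $\operatorname{LIP}(u_n)<L$ such that $\mu(E_n)$ tends to the left side. Since $E_n\subset\{|\omega|<L\}$, the function $\vartheta$ of Lemma 9 vanishes outside this set. Also
$$\vartheta|\omega|_*\le G\le L(1-\vartheta).$$
Thus $\vartheta\le L/(L+|\omega|_*)$, and integration gives the bound.

For the lower bound, fix $\gamma>0$. Cover $\Omega\cap\{|\omega|<L\}$ up to measure $\gamma$ by finitely many disjoint compact subsets $E_i$ on which
$$|\omega|<a_i<L,\qquad s_i-\gamma\le|\omega|_*<s_i.$$
Put $\theta_i=L/(L+s_i+\gamma)$. Then $s_i\theta_i/(1-\theta_i)<L$, and $\theta_i\ge L/(L+|\omega|_*+2\gamma)$ on $E_i$.

Apply Proposition 8 in separated neighborhoods of the $E_i$, and add the functions using (G). This gives arbitrarily small $u\in\operatorname{LIP}_0(\Omega)$ with $\operatorname{LIP}(u)<L$ and
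$$\mu(\Omega\cap\{du=\omega\})\ge\sum_i\theta_i\mu(E_i)-\gamma.$$
Let $\gamma\to0$. ∎

*Proof of Proposition 2.* (a) Normalize $\mu(\Omega)=1$, and write $|\omega|=a$ and $|\omega|_*=s$. Fix $p$ and pass to a subsequence realizing the lower limit. By Lemma 9, along a further subsequence,
$$\lim_n\int_{\Omega\setminus E_n}|du_n|\,d\mu\ge s\int\vartheta\,d\mu\ge(1-\varepsilon)s.$$
For finite $p$, Hölder's inequality gives
$$\|du_n\|_p^p\ge(1-\varepsilon)a^p+\varepsilon^{1-p}\Big(\int_{\Omega\setminus E_n}|du_n|\,d\mu\Big)^p.$$
For $p=\infty$, use $\|du_n\|_\infty\ge\max\{a,\varepsilon^{-1}\int_{\Omega\setminus E_n}|du_n|\,d\mu\}$.

(b) Put $E=\{Du=e_1\}$. Since $\int\partial_1u=0$, we have $\int_{\Omega\setminus E}|Du|\ge|E|$. Conclude as in (a).

(c) Such a space has no atoms, and $\operatorname{LIP}(u)\le C\|\operatorname{Lip}u\|_\infty$ for bounded Lipschitz $u$; for the latter see [Da, §2]. There are therefore a Lipschitz $g$, a ball $B$, and a set $S\subset B$ of positive measure inside one chart, such that $dg\ne0$ on $S$ and the coefficients of $dg$ are bounded there. Let $\omega=1_Sdg$.

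Suppose David's theorem holds with exponent $\eta$. Apply it, with $p=\infty$, in $B$ minus a finite $1/n$-net of $B$. The resulting $u_n$ vanish on the net and outside $B$. They satisfy $\operatorname{LIP}(u_n)\le C'\varepsilon^{-1/\eta}$, with $C'$ independent of $n$ and $\varepsilon$. So they form a vanishing sequence.

Apply Lemma 9 in $B$. We have $\int_B(1-\vartheta)\le\varepsilon\mu(B)$ and $\int_BG\le C'\varepsilon^{1-1/\eta}\mu(B)$. By Proposition 1(a),
$$0<\int_B|\omega|\,d\mu\le\big(\varepsilon\|\omega\|_\infty+C'\varepsilon^{1-1/\eta}\big)\mu(B).$$
If $\eta>1$, this fails for small $\varepsilon$. ∎

## 7. Proof of Theorem C

If $\mu(\Omega)=\infty$, replace $\mu$ by a finite measure with the same null sets.

Set $\Omega_1=\Omega$ and $S_0=0$. At stage $k$, apply Theorem A in $\Omega_k$ to $\omega_k=\omega-dS_{k-1}$, with parameters $\varepsilon_k\le1/2$ and $\delta_k$. Choose a term $u_k$ of the vanishing sequence, with its compact set $K_k$, so far along that
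$$|u_k|\le2^{-k}\min\{\delta,\operatorname{dist}(\cdot,X\setminus\Omega_k)^2\},\qquad|u_k(x)-u_k(y)|\le2^{-k}m(d(x,y)). \tag{5}$$
The first condition can be met because the supports stay away from $X\setminus\Omega_k$. For the second, note that for fixed $L$ and sufficiently small $\rho$, we have $\min\{Lt,2\rho\}\le2^{-k}m(t)$ for all $t>0$. If $\mu(\Omega_k)=0$, simply take $u_k=0$ and $K_k=\emptyset$.

Put $S_k=S_{k-1}+u_k$ and $\Omega_{k+1}=\Omega_k\setminus K_k$. The sets $K_k$ cover almost all of $\Omega$.

By (5), $S_k$ converges uniformly to a continuous $u$ with the required bound and modulus. Also $|u|\le\operatorname{dist}(\cdot,X\setminus\Omega)^2$, which gives the assertion on $X\setminus\Omega$. For $x\in K_k$, (5) gives $|u(y)-S_k(y)|\le d(x,y)^2$ for all $y$. Hence $du(x)=dS_k(x)=\omega(x)$.

Now suppose the original measure of $\Omega$ is finite and $|\omega|$ is integrable. Put
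$$I_k=\int_{\Omega_k}|\omega_k|\,d\mu<\infty,\qquad I_k^*=\int_{\Omega_k}|\omega_k|_*\,d\mu\le I_k.$$
The $p=1$ bound in Theorem A is at most $(1+\delta_k)(I_k+I_k^*)$, whatever the value of $\varepsilon_k$. We may therefore choose $\delta_k$ and $\varepsilon_k$ so that
$$\int_{\Omega_k}|du_k|\,d\mu\le I_k+I_k^*+2^{-k-1}\delta,\qquad\int_{\Omega_{k+1}}|\omega_k|\,d\mu\le2^{-k-2}\delta.$$
Since $du_k=\omega_k$ on $K_k$,
$$I_{k+1}\le\int_{\Omega_{k+1}}|\omega_k|\,d\mu+\int_{\Omega_k}|du_k|\,d\mu-\int_{K_k}|\omega_k|\,d\mu\le I_k^*+2^{-k}\delta.$$
By induction, $I_{k+1}\le I_1^*+\delta$.

Finally, $dS_k=\omega$ on $\Omega\setminus\Omega_{k+1}$, because the support of each $u_j$ misses the earlier compact sets. Thus
$$\int_X\operatorname{Lip}S_k\,d\mu\le I_1+I_{k+1}\le\int_\Omega(|\omega|+|\omega|_*)\,d\mu+\delta.$$
Since $S_k\to u$ in $L^1$, the total variation bound follows. ∎

## 8. Proof of Theorem D

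**Upper bound.** Take admissible $u_n\to0$ uniformly such that the measures of $E_n=\{x\in\Omega:Du_n=F\}$ tend to the left side. Pass to a subsequence with $1_{E_n}\rightharpoonup\vartheta$. Then $\vartheta=0$ where $\|F\|\ge L$.

Let $B$ be an $N\times M$ matrix with $\|B\|\le1$. Since $\|BDu_n/L\|<1$, the function $\det(I+BDu_n/L)$ is positive. By weak continuity of Jacobians, it converges weakly* to $1$. Passing to the limit in
$$1_{E_n}\det(I+BF/L)\le\det(I+BDu_n/L)$$
gives $\vartheta\det(I+BF/L)\le1$ a.e.

Using a countable dense set of matrices, this holds at a.e. $x$ for all such $B$ simultaneously. By polar decomposition, we can choose $B$ with $BF(x)=\sqrt{F(x)^TF(x)}$. Thus $\vartheta\le\Theta_L(F)$, and we integrate.

**Lower bound.** Fix $0<L'<L$. First consider a constant matrix $A$ with $\|A\|<L'$ and singular value decomposition $A=\sum_{j=1}^k\alpha_jv_je_j^T$.

For any $0<\theta_j<L'/(L'+\alpha_j)$, there is a smooth $1$-periodic $\sigma_j$ with $|\sigma_j'|\le L'$ and $\sigma_j'=\alpha_j$ on $[0,\theta_j]$. Put
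$$w_n(x)=\frac1n\sum_{j=1}^k\sigma_j(n\langle e_j,x\rangle)\,v_j.$$
The families $(e_j)$ and $(v_j)$ are orthonormal, so $\|Dw_n\|\le L'$. Also $w_n\to0$ uniformly. By periodicity, for every compact $E$,
$$\liminf_n|E\cap\{Dw_n=A\}|\ge|E|\prod_j\theta_j.$$
The product can be made arbitrarily close to $\Theta_{L'}(A)$.

Now fix $\tau>0$ with $L'+(M+1)\tau<L$, and take $\beta$ from Lemma 7 with $T=|\Omega|+1$. Cover $\{\|F\|<L'\}$ up to measure $\tau$ by finitely many disjoint compact subsets $E_i$, with matrices $A_i$ such that on $E_i$,
$$\|A_i\|<L',\qquad\|F-A_i\|<\beta,\qquad|\Theta_{L'}(F)-\Theta_{L'}(A_i)|<\tau.$$
Multiply the map $w_n$ for $A_i$ by a fixed smooth cutoff equal to $1$ near $E_i$, choosing the cutoffs with disjoint compact supports in $\Omega$. For large $n$, the sum $w$ of these maps satisfies $\sup|w|<\tau$ and $\operatorname{LIP}(w)<L'+\tau$. Moreover, $\|F-Dw\|<\beta$ on a set of measure at least
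$$\int_{\{\|F\|<L'\}}\Theta_{L'}(F)\,dx-(|\Omega|+2)\tau.$$
Apply Lemma 7 to each row of $F-Dw$ on this set. The correction adds at most $M\tau$ to the supremum and to the Lipschitz constant, and it loses measure at most $M\tau$. Let $\tau\to0$ and then $L'\uparrow L$. This proves the formula.

**The best constant.** If $L$ exceeds the stated maximum and $\|F\|\le1$, then $\|F\|<L$ and
$$\Theta_L(F)\ge(1+1/L)^{-k}>1-\varepsilon.$$
So $L$ is an admissible constant.

Conversely, let $F$ be a constant matrix whose $k$ singular values all equal $1$, and let $u$ be a solution with $\operatorname{LIP}(u)\le C$. Then $C\ge1$. The function $\det(I+F^TDu/C)$ is nonnegative. Its integral over $\Omega$ is $|\Omega|$, because $u$ has compact support. On $\{Du=F\}$ it equals $(1+1/C)^k$. Therefore $(1-\varepsilon)(1+1/C)^k\le1$, which is the required lower bound. ∎
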